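\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Question}{Question}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\baselineskip=16pt

\title[Universality for the tautological ring]
{Universality for the tautological ring of the moduli of curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande proved that relations among the $\kappa$ classes of
$\M_{0,2g+n}$ remain valid on the moduli space $M^c_{g,n}$ of curves of
compact type. We extend his theorem to all tautological classes, including
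all decorated boundary strata. The ring $R^*(M^c_{g,n})$ is a quotient of an
explicit subring of a product of copies of $A^*(\M_{0,2g+n})$, one for each
partition of $g$. We find a basis of this subring and show that no partition
can be omitted. For $g\geq 2$ and $2g+n\geq 15$, we prove that no extension
using a single copy exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strata classes}
We work over $\mathbb{C}$ and take Chow groups with $\Q$-coefficients.
Fix $g\geq 1$ and $n\geq 0$ with $2g-2+n>0$, and let
$M^c_{g,n}\subset \M_{g,n}$ be the locus of stable curves whose dual graph is
a tree.

Let $\Gamma$ be a stable tree of genus $g$ with $n$ legs. A vertex $v$ has a
genus $g(v)$ and a set $H(v)$ of half-edges, legs included. There is a gluing
map
$$\xi_\Gamma:\ \M_\Gamma=\prod_v \M_{g(v),H(v)}\ \to\ \M_{g,n}\ .$$
A {\em decoration} of $\Gamma$ is a formal monomial $\gamma$ in the classes
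$\kappa_1,\kappa_2,\ldots$ of the vertices and the $\psi$ classes of the
half-edges. The isomorphism classes $[\Gamma,\gamma]$ form a basis of a graded
$\Q$-algebra $\T_{g,n}$, the strata algebra of trees. The rule
$q[\Gamma,\gamma]=\xi_{\Gamma*}(\gamma)$ and its restriction to compact type
define homomorphisms
$$q:\T_{g,n}\to A^*(\M_{g,n}),\qquad q^c:\T_{g,n}\to A^*(M^c_{g,n})\ .$$
The image of $q^c$ is the tautological ring $R^*(M^c_{g,n})$.

\subsection{Universality}
The main theorem of Pandharipande's paper \cite{kap2} states that
$\kappa_i\mapsto\kappa_i$ defines a surjection
\begin{equation}\label{old}
\kappa^*(\M_{0,2g+n})\to \kappa^*(M^c_{g,n})
\end{equation}
between the subrings generated by the $\kappa$ classes. In Section 5.2 of
\cite{kap2}, he suggests an extension to larger subrings of $R^*(M^c_{g,n})$
and leaves open how strata classes could enter such a statement. We give an
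extension to the whole tautological ring.

The idea is to replace each vertex of genus $h$ by a vertex of genus $0$ with
$2h$ new markings, which are distributed in blocks. Let $P(g)$ be the set of
partitions of $g$. For $\mu=(\mu_1,\ldots,\mu_\ell)\in P(g)$, fix a
decomposition
$$\{n+1,\ldots,n+2g\}=B_1\sqcup\cdots\sqcup B_\ell,\qquad |B_j|=2\mu_j\ .$$
A {\em placement} of $\mu$ on $\Gamma$ is a map $f$ from $\{1,\ldots,\ell\}$ to
the vertices of $\Gamma$ such that
$$\sum_{f(j)=v}\mu_j=g(v)\quad\text{for all } v.$$
Attach the markings of $B_j$ to the vertex $f(j)$ and set all genera equal to
$0$. We obtain a stable tree $\Gamma_f$ of genus $0$ with $2g+n$ legs. A
decoration of $\Gamma$ is also a decoration of $\Gamma_f$. Define
$$\rho_\mu:\T_{g,n}\to A^*(\M_{0,2g+n}),\qquad
\rho_\mu[\Gamma,\gamma]=\sum_f \xi_{\Gamma_f*}(\gamma),$$
by summing over the placements of $\mu$. Each $\rho_\mu$ is a homomorphism of
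graded algebras (Lemma \ref{mult}).

Let $\LL_{g,n}\subset A^*(\M_{g,n})$ be the span of the classes
$\xi_{\Gamma*}(\lambda_{g(v)}\cdot x)$, where $\Gamma$ is a stable tree,
$x\in A^*(\M_\Gamma)$, and $\lambda_{g(v)}$ is the top Chern class of the
Hodge bundle at a vertex $v$ of positive genus. All these classes vanish on
$M^c_{g,n}$ by \cite{VdG}.

\begin{Theorem}\label{main}
Let $\alpha\in\T_{g,n}$. If $\rho_\mu(\alpha)=0\in A^*(\M_{0,2g+n})$ for every
$\mu\in P(g)$, then $q(\alpha)\in\LL_{g,n}$. In particular,
$$q^c(\alpha)=0\ \in R^*(M^c_{g,n})\ .$$
\end{Theorem}

Let $U^*_{g,n}$ be the image of $\rho=(\rho_\mu)_{\mu\in P(g)}$. Theorem
\ref{main} yields a canonical surjection of graded rings
\begin{equation}\label{new}
\prod_{\mu\in P(g)}A^*(\M_{0,2g+n})\ \supset\ U^*_{g,n}\ \longrightarrow\
R^*(M^c_{g,n})\ .
\end{equation}

The maps $\rho_\mu$ all agree on the $\kappa$ classes, on
$\psi_1,\ldots,\psi_n$, and on the divisors $\Delta_{0,S}$ of curves with a
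rational tail carrying $S\subset\{1,\ldots,n\}$. So every polynomial relation
among these classes on $\M_{0,2g+n}$ holds on $M^c_{g,n}$. The case of
$\kappa$ classes alone is \eqref{old}.

\subsection{Bases}\label{bases}
Give every $\psi$ class {\em weight} $1$ and give $\kappa_i$ weight $i+1$. A
stable tree is {\em reduced} if no edge joins two vertices of genus $0$. For a
reduced tree $\Gamma$, let $V_\Gamma=\bigotimes_v V_v$, where
\begin{enumerate}
\item[$\bullet$] $V_v=A^*(\M_{0,H(v)})$ if $g(v)=0$,
\item[$\bullet$] $V_v$ is the space of formal polynomials of weight at most
$2g(v)-2$ in the $\kappa$ and $\psi$ classes of $v$ if $g(v)>0$.
\end{enumerate}
The formulas for $q$ and $\rho_\mu$ make sense for decorations in $V_\Gamma$.

\begin{Theorem}\label{basis}
The map $\rho$ induces an isomorphism of vector spaces
$$\bigoplus_{\Gamma\ \mathrm{reduced}} V_\Gamma^{\Aut(\Gamma)}\
\stackrel{\sim}{\longrightarrow}\ U^*_{g,n}\ .$$
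\end{Theorem}

Theorems \ref{main} and \ref{basis} are proven together in Sections
\ref{trees}--\ref{rank}. We construct relations which hold both in genus $g$
and in genus $0$, and use them to move every class into the above direct sum.
We then show that the direct sum injects into the genus $0$ rings.

\subsection{Socle evaluation}
Let $\phi:R^{2g-3+n}(M^c_{g,n})\to\Q$ be integration against $\lambda_g$ over
$\M_{g,n}$. Define rational numbers $w_j$ and $w_\mu$ by
$$\sum_{j\geq1}w_jt^{2j}=\log\frac{t/2}{\sin(t/2)},\qquad
w_\mu=\frac{w_{\mu_1}\cdots w_{\mu_\ell}}{|\Aut(\mu)|}\ .$$
They are positive by the product formula for the sine.

\begin{Theorem}\label{socle}
For $\alpha\in\T_{g,n}$ of degree $2g-3+n$,
$$\phi(q^c(\alpha))=\sum_{\mu\in P(g)}w_\mu\int_{\M_{0,2g+n}}\rho_\mu(\alpha)\ .$$
Moreover, for each $\mu\in P(g)$ there is an $\alpha$ with $q^c(\alpha)\neq0$
and $\rho_{\mu'}(\alpha)=0$ for all $\mu'\neq\mu$.
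\end{Theorem}

Hence no partition can be dropped from the hypothesis of Theorem \ref{main}.
One might still hope that another construction would extend \eqref{old} to all
of $R^*(M^c_{g,n})$ with only one genus $0$ ring. For $g=1$, the map
\eqref{new} does so. For $g\geq2$ we rule out every such construction, apart
from finitely many pairs $(g,n)$.

\begin{Theorem}\label{nogo}
Let $g\geq2$ and $2g+n\geq15$. Let $Q^*\subset A^*(\M_{0,2g+n})$ be a graded
subalgebra containing the $\kappa$ classes. There is no surjective homomorphism
of graded algebras $Q^*\to R^*(M^c_{g,n})$ with $\kappa_i\mapsto\kappa_i$ for
all $i$.
\end{Theorem}

Theorems \ref{socle} and \ref{nogo} are proven in Section \ref{last}.

\subsection{Earlier work}
The map \eqref{old} is an isomorphism for $n>0$ by \cite{kap1}. The case $n=0$
was studied by Janda and Pixton \cite{JP}, and the product in the $\kappa$ ring
by Setayesh \cite{Set}. The pairing defined by $\phi$ on $R^*(M^c_{g,n})$ is
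degenerate when $g\geq2$ and $2g+n\geq12$, by Petersen \cite{Pet} and Canning,
Larson, and Schmitt \cite{CLS}. Theorem \ref{main} therefore does not follow
from a comparison of intersection numbers.

The localization in Section \ref{loc} is not new. The twist by
$\mathcal{O}(-1)$ and its linearization come from \cite{FP,kap2}, and the
extraction of $\psi$ monomials by varying the ramification follows Graber and
Vakil \cite{GV}. The resulting relation is a weak form of the master relation,
formulated by Blot, Lewa\'nski, and Shadrin \cite{BLS} in connection with the
conjectures of \cite{BS}, and proven by Blot, Sauvaget, and Shadrin \cite{BSS}.
We derive the version we need, keeping track of its independence of the genus.
The triangular pairing in Section \ref{chains} adapts the pairing of $\kappa$
classes with strata in \cite{kap1,JP}. Theorem \ref{socle} rests on the
$\lambda_g$-formula of Faber and Pandharipande \cite{FP}.

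\section{Trees and blocks}\label{trees}

\subsection{Genus 0}\label{gzero}
We use the following standard facts, see \cite{Keel}. The Chow groups of
$\M_{0,N}$ are spanned by classes of strata and satisfy the K\"unneth formula.
Each edge of a stable genus $0$ tree $T$ splits the markings into two sets, and
$T$ is determined by these {\em splits}. The gluing map is a closed embedding,
and we identify $\M_T$ with its image. It is the transverse intersection of the
divisors $D_A$ associated to the splits $A|A^c$ of $T$. Two splits {\em cross}
if each side of one meets each side of the other. The corresponding divisors
are then disjoint.

The push-forward
\begin{equation}\label{inj}
\xi_{T*}:A^*(\M_T)\to A^*(\M_{0,N})
\end{equation}
is injective. Indeed, for each vertex choose one marking in the direction of
each half-edge. The product of the associated forgetful maps is a retraction
$\M_{0,N}\to\M_T$.

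\subsection{Products}
The product in $\T_{g,n}$ is the excess intersection formula of
\cite[Appendix A]{GP2},
\begin{equation}\label{prod}
[\Gamma_1,\gamma_1]\cdot[\Gamma_2,\gamma_2]=\sum_{(\Gamma,c_1,c_2)}
\Big[\Gamma,\ c_1^*\gamma_1\cdot c_2^*\gamma_2\cdot
\prod_{e}(-\psi_{e'}-\psi_{e''})\Big]\ .
\end{equation}
The sum is over isomorphism classes of stable trees with contractions
$c_i:\Gamma\to\Gamma_i$ such that no edge is contracted by both. The product is
over the edges $e=\{e',e''\}$ contracted by neither. Under $c_i^*$, a $\kappa$
class of a vertex becomes the sum of the $\kappa$ classes of its preimages.

\begin{Lemma}\label{mult}
The map $\rho_\mu$ is a homomorphism of graded algebras.
\end{Lemma}

\begin{proof}
Degrees and the unit are clearly preserved. The triples in \eqref{prod} have no
automorphisms, so the terms of $\rho_\mu$ applied to \eqref{prod} are indexed
by isomorphism classes of data $(\Gamma,c_1,c_2,f)$. Such data give placements
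$f_i=c_i\circ f$ and contractions $\Gamma_f\to(\Gamma_i)_{f_i}$. We obtain a
term in the genus $0$ formula for
$\rho_\mu[\Gamma_1,\gamma_1]\cdot\rho_\mu[\Gamma_2,\gamma_2]$, with the same
decoration.

Conversely, let $T\to(\Gamma_i)_{f_i}$ index a term in the genus $0$ formula.
Every edge of $T$ survives in one of the two trees, so no split of $T$ divides
a block. Each block therefore lies on a single vertex of $T$. Erasing the
blocks, and giving each vertex half the number of erased markings as its genus,
is the inverse construction.
\end{proof}

\subsection{Hodge classes}
The spaces $\LL_{g,n}$ are defined for $g=0$ as well, with $\LL_{0,n}=0$. They
have two closure properties. First, if one factor of an exterior product on
$\M_\Gamma$ lies in $\LL_{g(v),H(v)}$, then the push-forward by $\xi_\Gamma$
lies in $\LL_{g,n}$. Second, they are preserved by push-forward along maps
forgetting markings. The first property is immediate. The second follows from
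the projection formula, since stabilization does not affect the vertices of
positive genus or their Hodge bundles.

\subsection{Forgetting points}
Let $\pi:\M_{h,J\sqcup\{x\}}\to\M_{h,J}$ forget $x$, and let
$\psi^{\mathbf e}=\prod_{i\in J}\psi_i^{e_i}$. We recall from \cite{AC} the
rules
\begin{equation}\label{rules}
\begin{gathered}
\kappa_i=\pi^*\kappa_i+\psi_x^i,\qquad
\pi_*(\psi^{\mathbf e}\psi_x^{s+1})=\psi^{\mathbf e}\kappa_s\quad(s\geq0),\\
\pi_*(\psi^{\mathbf e})=\sum_{e_i>0}\psi^{\mathbf e}/\psi_i\ ,
\end{gathered}
\end{equation}
where $\kappa_0=2h-2+|J|$. For a partition $\mathbf p=(p_1,\ldots,p_\ell)$,
write $\kappa_{\mathbf p}=\kappa_{p_1}\cdots\kappa_{p_\ell}$. If $\epsilon$
forgets $x_1,\ldots,x_\ell$, then
\begin{equation}\label{faber}
\epsilon_*\big(\psi^{\mathbf e}\,\psi_{x_1}^{p_1+1}\cdots
\psi_{x_\ell}^{p_\ell+1}\big)
=\psi^{\mathbf e}\big(\kappa_{\mathbf p}+\text{shorter $\kappa$ monomials}\big),
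\end{equation}
with coefficients depending only on $\mathbf p$. By triangularity,
$\psi^{\mathbf e}\kappa_{\mathbf p}$ is a linear combination of the
push-forwards \eqref{faber} with coefficients independent of $h$ and $J$.

\section{Relations via relative stable maps}\label{relations}

\subsection{Rational tails}
Fix $m\geq2$. We consider simultaneously all pairs of non-negative integers
$(h,r)$ with $2h+r=m$. Let $R$ be a set of $r$ markings, which will never carry
$\psi$ classes. For a finite set $H$ with $m+|H|\geq3$, write
$$X_H=\M_{h,R\sqcup H}\ .$$
For a set partition $\Pi$ of $H$, let
$$Z_\Pi=\prod_{S\in\Pi,\ |S|\geq2}\M_{0,S\sqcup\{\star\}},\qquad
\xi_\Pi:X_\Pi\times Z_\Pi\to X_H,$$
where $\xi_\Pi$ attaches a rational tail at each marking $S\in\Pi$ with
$|S|\geq2$. A {\em tail term} is an expression
$$\xi_{\Pi*}(\gamma\times\theta),$$
where $\theta\in A^*(Z_\Pi)$ and the {\em root decoration} $\gamma$ is a formal
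monomial in the $\kappa_i$ and the $\psi_S$, $S\in\Pi$. The term is
{\em proper} if $|\Pi|<|H|$.

A linear combination of tail terms defines a class on $X_H$ for each $(h,r)$.
We write $x\sim y$ if $x-y$ defines an element of $\LL_{h,R\sqcup H}$ for
{\em every} $(h,r)$ with $2h+r=m$. For $(h,r)=(0,m)$, this is an equality.

\begin{Proposition}\label{local}
For every monomial $\gamma$ in the $\kappa$ classes and the $\psi_i$, $i\in H$,
there is a polynomial $\gamma'$ in the same variables, of weight at most $m-2$,
such that
$$\gamma\ \sim\ \gamma'+\text{proper tail terms}\ .$$
\end{Proposition}

\subsection{Localization}\label{loc}
We first treat the $\psi$ classes.

\begin{Lemma}\label{psi}
A monomial in the $\psi_i$, $i\in H$, of degree at least $m-1$ is equivalent to
a sum of proper tail terms whose root decorations involve only $\psi$ classes.
\end{Lemma}

\begin{proof}
Choose positive integers $\mathbf a=(a_i)_{i\in H}$ with sum $d$. Let $\M$ be
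the moduli space of connected genus $h$ stable maps to $\proj^1$ relative to
$\infty$, with ordinary markings $R$ and relative markings $H$ of contact
orders $\mathbf a$. Its virtual dimension is $2h-2+d+|H|+r$.

Let $\mathbb{C}^*$ act on $\proj^1$ with tangent weight $t$ at $0$. Linearize
$\mathcal{O}(-1)$ with weight $-t$ at $0$ and weight $0$ at $\infty$. Let
$\mathbb{V}$ be the bundle of rank $d+h-1$ on $\M$ with fiber
$H^1(C,u^*\mathcal{O}(-1))$, where $u:C\to\proj^1$ is the map composed with the
contraction of the expanded target. With $\mathrm{st}:\M\to X_H$ the
stabilization, consider
$$I(\mathbf a)=\mathrm{st}_*\Big(e(\mathbb{V})\prod_{j\in R}
\mathrm{ev}_j^*[0]\ \cap\ [\M]^{vir}\Big)\ \in\ A^*(X_H)[t]\ .$$
We compute $I(\mathbf a)$ by relative virtual localization \cite{GP,GV}.

The fixed loci are indexed by connected bipartite graphs, with edges
corresponding to covers of $\proj^1$ totally ramified over $0$ and $\infty$.
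The vertices over $\infty$ are the connected components of the rubber map if
the target is expanded, and the relative markings otherwise. Since $[0]$
restricts to zero at $\infty$, the markings $R$ must lie over $0$.

By the normalization sequence, a vertex $v$ over $\infty$ with $k_v$ edges
contributes $\mathbb{E}_v^\vee+\mathcal{O}^{\oplus(k_v-1)}$ to the $K$-theory
class of $\mathbb{V}$, with torus weight $0$. Here $\mathbb{E}_v$ is the Hodge
bundle. So $e(\mathbb{V})$ vanishes unless all $k_v=1$. The graph is then a
star with a single vertex over $0$.

If a vertex $v$ over $\infty$ has positive genus, the contribution contains the
factor $\lambda_{g(v)}$. It is pushed forward through the gluing map of the
stabilized star, in which $v$ survives. These contributions lie in
$\LL_{h,R\sqcup H}[t,t^{-1}]$.

The remaining graphs correspond to the set partitions $\Pi$ of $H$. There are
$k=|\Pi|$ edges, of degrees $d_S=\sum_{i\in S}a_i$. The vertex over $0$ has
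genus $h$, carries $R$, and is stable because $m\geq2$. The target is
unexpanded exactly when $\Pi$ consists of singletons. Put
$\Lambda(t)=\sum_i(-1)^i\lambda_it^{h-i}$. The vertex over $0$ contributes
$$\frac{t^{k-1}\Lambda(t)}{\prod_{S\in\Pi}(t/d_S-\psi_S)}\cdot
(-t)^{k-1}\Lambda(-t)\cdot t^r,$$
and the edge $S$, with its automorphisms, contributes
$$\frac1{d_S}\cdot\frac{d_S^{d_S}}{d_S!\,t^{d_S}}\cdot
\prod_{j=1}^{d_S-1}\Big(-\frac{jt}{d_S}\Big)=\frac{(-1)^{d_S-1}}{d_S\,t}\ .$$
If the target is expanded, there is a further factor
$$\theta_\Pi(t)\in A^*(Z_\Pi)[t^{-1}],$$
the push-forward of $\prod_S d_S/(-t-\Psi)$ from the virtual class of the space
of rubber maps with genus $0$ components indexed by $\Pi$. Here $\Psi$ is the
cotangent class of the rubber target. The factor $\theta_\Pi$ depends only on
$\Pi$ and $\mathbf a$. Set $\theta_\Pi=1$ in the unexpanded case.

Mumford's relation $\Lambda(t)\Lambda(-t)=(-1)^ht^{2h}$ now gives
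$$(-1)^{h+d-1}I(\mathbf a)\ \equiv\ t^{m-2}\sum_\Pi\xi_{\Pi*}
\Big(\prod_{S\in\Pi}\frac1{1-d_S\psi_S/t}\times\theta_\Pi(t)\Big)$$
modulo $\LL_{h,R\sqcup H}[t,t^{-1}]$. The expression on the right is the same
for all $(h,r)$, and the left side is polynomial in $t$. For $D\geq m-1$, the
coefficient of $t^{m-2-D}$ yields
$$\sum_{|\mathbf e|=D}\mathbf a^{\mathbf e}\psi^{\mathbf e}\ \sim\
\text{proper tail terms}$$
with no $\kappa$ classes at the root. The monomials $\mathbf a^{\mathbf e}$ are
linearly independent functions on $\mathbb{Z}_{>0}^H$. A linear combination of
these relations, chosen independently of $(h,r)$, therefore isolates any given
$\psi^{\mathbf e}$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
A composition of maps attaching rational tails again attaches rational tails.
By Lemma \ref{psi} and induction on the number of markings, every $\psi$
monomial is equivalent to a sum of tail terms whose root decorations are $\psi$
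monomials of degree at most $m-2$.

By \eqref{faber}, it suffices to prove the proposition for the push-forward of
a $\psi$ monomial along a forgetful map $\epsilon:X_{H\sqcup F}\to X_H$. By the
previous paragraph, we need only treat
$$\epsilon_*\,\xi_{\Pi*}(\psi^{\mathbf e}\times\theta),\qquad
|\mathbf e|\leq m-2,$$
where $\Pi$ is a set partition of $H\sqcup F$. Let $\overline\Pi$ be the
induced set partition of $H$. Then
$$\epsilon\circ\xi_\Pi=\xi_{\overline\Pi}\circ(\epsilon'\times\epsilon''),$$
where $\epsilon':X_\Pi\to X_{\overline\Pi}$ forgets the parts contained in $F$
and $\epsilon'':Z_\Pi\to Z_{\overline\Pi}$ forgets $F$. The class
$\epsilon''_*\theta$ does not involve $(h,r)$.

Compute $\epsilon'_*\psi^{\mathbf e}$ one marking at a time by \eqref{rules}.
None of the three rules increases the weight, and they depend on $(h,r)$ only
through $\kappa_0$, hence only through $m$. So $\epsilon'_*\psi^{\mathbf e}$ is
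given by a single polynomial of weight at most $m-2$ for all $(h,r)$. The terms
in which $\overline\Pi$ consists of singletons make up $\gamma'$, and the other
terms are proper. \qed

\subsection{Relations on trees}
An element of $\T_{g(v),H(v)}$ can be inserted at a vertex $v$ of a stable tree
$\Gamma$ whose other vertices are decorated. Let $\I_{g,n}\subset\T_{g,n}$ be
the span of all insertions of the following two kinds:
\begin{enumerate}
\item[(i)] at a vertex of genus $0$, an element of the kernel of
$\T_{0,H(v)}\to A^*(\M_{0,H(v)})$,
\item[(ii)] at a vertex of genus $h>0$, the difference of the two sides of a
relation of Proposition \ref{local} for $m=2h$ and $H=H(v)$, taken with $r=0$
and with the classes $\theta$ written in terms of strata.
\end{enumerate}

\begin{Proposition}\label{span}
We have $q(\I_{g,n})\subset\LL_{g,n}$ and $\rho(\I_{g,n})=0$. The natural map
\begin{equation}\label{surj}
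\bigoplus_{\Gamma\ \mathrm{reduced}}V_\Gamma^{\Aut(\Gamma)}\to
\T_{g,n}/\I_{g,n}
\end{equation}
is surjective.
\end{Proposition}

\begin{proof}
Relations (i) are killed by $q$. Relations (ii) map to $\LL_{g,n}$ by the case
$(h,0)$ of Proposition \ref{local}.

In both kinds of insertion, all new vertices have genus $0$. The placements of
$\mu$ on each resulting tree are therefore the same as the placements on
$\Gamma$. For a fixed placement, a relation (i) clearly maps to zero. In a
relation (ii), the vertex $v$ receives $2h$ new markings, and the image is zero
by the case $(0,2h)$ of Proposition \ref{local}.

The map \eqref{surj} is well defined by (i). For surjectivity, we use induction
on
$$\val(\Gamma)=\sum_{g(v)>0}|H(v)|\ .$$
Apply (ii) to $[\Gamma,\gamma]$ at each vertex of positive genus. Proper tail
terms give trees with smaller $\val$, so we may assume that $\gamma$ has weight
at most $2g(v)-2$ at each such vertex. Now contract every maximal subtree of
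genus $0$ vertices to a single vertex, decorated by the Chow class of the
subtree. The resulting tree is reduced, and we may average its decoration over
the automorphism group.
\end{proof}

\section{Rank analysis}\label{rank}

\subsection{Chains}\label{chains}
Let $B$ be a set of $m\geq2$ markings and $H$ a finite set with $m+|H|\geq3$.
Let
$$\gamma=\kappa_{\mathbf p}\prod_{i\in H}\psi_i^{e_i}$$
be a monomial of weight $w\leq m-2$. We build a stable genus $0$ tree
$C(\gamma)$ with legs $B\sqcup H$. Arrange the following vertices in a chain,
in any order:
\begin{enumerate}
\item[$\bullet$] for each $i\in H$, a vertex carrying $i$ and $e_i$ points of
$B$,
\item[$\bullet$] for each part $p_j$, a vertex carrying $p_j+1$ points of $B$,
\item[$\bullet$] $m-2-w$ vertices carrying one point of $B$ each.
\end{enumerate}
Two points of $B$ remain. Attach one to each end of the chain. The moduli
spaces of the three kinds of vertices have dimensions $e_i$, $p_j$, and $0$.

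\begin{Lemma}\label{pair}
The square matrix
$$\Big(\int_{\M_{C(\gamma)}}\gamma'\Big)_{\gamma,\gamma'}$$
indexed by the monomials of weight at most $m-2$ is invertible.
\end{Lemma}

\begin{proof}
Suppose the entry for $\gamma=\kappa_{\mathbf p}\psi^{\mathbf e}$ and
$\gamma'=\kappa_{\mathbf p'}\psi^{\mathbf e'}$ is nonzero. By dimension,
$e'_i\leq e_i$ for all $i$. If $\mathbf e'=\mathbf e$, the $\psi$ classes
exhaust the dimensions of the vertices of the first kind. The $\kappa$ classes
are then distributed among the vertices of the second kind, so $\mathbf p'$
refines $\mathbf p$. The matrix is thus triangular. Its diagonal entries are
$|\Aut(\mathbf p)|$, since $\psi_1^s$ and $\kappa_s$ both have integral $1$ on
$\M_{0,s+3}$.
\end{proof}

\subsection{Separating trees}
The {\em type} of a stable tree of genus $g$ is the partition of $g$ formed by
its positive vertex genera. A placement of $\mu$ on $\Gamma$ exists exactly
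when $\mu$ refines the type of $\Gamma$.

\begin{Proposition}\label{indep}
Let $\beta=(\beta_\Gamma)$ be an element of
$\bigoplus_{\Gamma\ \mathrm{reduced}}V_\Gamma^{\Aut(\Gamma)}$, and let
$\mu\in P(g)$. Suppose that $\rho_\mu(\beta)=0$, and that $\beta_\Gamma=0$
whenever the type of $\Gamma$ is strictly coarser than $\mu$. Then
$\beta_\Gamma=0$ for every $\Gamma$ of type $\mu$.
\end{Proposition}

\begin{proof}
Only trees of type $\mu$ contribute to $\rho_\mu(\beta)$. A placement on such a
tree puts exactly one block on each vertex of positive genus. The tree
$T=\Gamma_f$ determines the pair $(\Gamma,f)$ up to isomorphism. Since
$\beta_\Gamma$ is invariant, isomorphic pairs contribute equally, and we can
write
\begin{equation}\label{sum}
0=\rho_\mu(\beta)=\sum_T\xi_{T*}(\beta_T)\ .
\end{equation}
Here $T$ runs over the distinct trees $\Gamma_f$, and $\beta_T\in V_\Gamma$ is
a positive multiple of $\beta_\Gamma$.

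Let $v_j$ be the vertex of $T$ carrying $B_j$, and let $H(v_j)$ be its set of
half-edges in $\Gamma$. Each $i\in H(v_j)$ determines a {\em branch} $L_i$, the
set of markings reached from $v_j$ in the direction $i$. The branches form a
set partition $\mathsf{Br}_j(T)$ of the complement of $B_j$, and
$$\val(\Gamma)=\sum_j|\mathsf{Br}_j(T)|\ .$$
Because $\Gamma$ is reduced, every edge of $T$ is incident to some $v_j$. The
partitions $\mathsf{Br}_j(T)$ therefore determine all the splits of $T$, and so
determine $T$.

Suppose some $\beta_T$ is nonzero in $V_\Gamma$, and choose such a $T=\Gamma_f$
with $\val(\Gamma)$ maximal. For each $j$, choose any monomial $\gamma_j$ at
$v_j$ of weight at most $2\mu_j-2$. Let $\widehat T$ be obtained from $T$ by
replacing each $v_j$ by the chain $C(\gamma_j)$ with legs $B_j\sqcup H(v_j)$.
Let $Y$ be obtained from $\widehat T$ by contracting all the original edges of
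$T$, so that only the edges of the chains remain. Then $\M_Y$ and $\M_T$ meet
transversely in $\M_{\widehat T}$.

We claim that $\M_Y$ is disjoint from $\M_{T'}$ for every other $T'$ in
\eqref{sum} with $\beta_{T'}\neq0$. Assume that they meet, and let $L'$ be a
branch in $\mathsf{Br}_j(T')$. Suppose $L'$ meets two different branches $L_i$
and $L_{i'}$ in $\mathsf{Br}_j(T)$. Then $L'$ is one side of a split of $T'$
whose other side contains $B_j$. Since $i$ and $i'$ lie on different vertices
of $C(\gamma_j)$, an edge of this chain separates $L_i$ from $L_{i'}$. The
corresponding split of $Y$ has on each side a point of $L'$ and a point of
$B_j$, the latter from an end of the chain. The two splits cross, which is
impossible.

Hence $\mathsf{Br}_j(T')$ refines $\mathsf{Br}_j(T)$ for all $j$. By maximality
of $\val(\Gamma)$, they are equal for all $j$, so $T'=T$. The claim is proven.

Intersecting \eqref{sum} with $\M_Y$ gives
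$$\xi_{\widehat T*}\big(\beta_T|_{\M_{\widehat T}}\big)=0\ .$$
By the injectivity of \eqref{inj}, the class $\beta_T$ restricts to zero on
$$\M_{\widehat T}=\prod_j\M_{C(\gamma_j)}\ \times\prod_{g(v)=0}\M_{0,H(v)}\ .$$
Integrate over the chains. We find that $\beta_T$ is killed by
$$\bigotimes_j\int_{\M_{C(\gamma_j)}}\otimes\ \mathrm{id}:\quad
V_\Gamma\to\bigotimes_{g(v)=0}V_v$$
for every choice of the $\gamma_j$. By Lemma \ref{pair}, the functionals in the
$j$th factor span the dual of $V_{v_j}$. So $\beta_T=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{basis}}
By Proposition \ref{span}, both maps in
$$\bigoplus_{\Gamma\ \mathrm{reduced}}V_\Gamma^{\Aut(\Gamma)}\ \to\
\T_{g,n}/\I_{g,n}\ \stackrel{\rho}{\to}\ U^*_{g,n}$$
are surjective. By Proposition \ref{indep} and induction on the length of
$\mu$, the composition is injective. Both maps are therefore isomorphisms,
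which proves Theorem \ref{basis} and the equality
$$\ker(\rho)=\I_{g,n}\ .$$
Since $q(\I_{g,n})\subset\LL_{g,n}$, Theorem \ref{main} follows. \qed

\vspace{8pt}
The same induction gives a result for fewer partitions. Let
$\mathcal{P}\subset P(g)$ be closed under coarsening. If $\rho_\mu(\alpha)=0$
for all $\mu\in\mathcal{P}$, then modulo $\I_{g,n}$ the element $\alpha$ is a
combination of trees whose types are not in $\mathcal{P}$. Hence $q^c(\alpha)$
vanishes on the open set of curves whose dual tree has type in $\mathcal{P}$.

\section{Socle evaluation}\label{last}

\subsection{Proof of Theorem \ref{socle}}
By \cite{FP0,FP},
$$\int_{\M_{h,s}}\psi_1^{e_1}\cdots\psi_s^{e_s}\lambda_h
=\binom{2h-3+s}{e_1,\ldots,e_s}\bb_h,\qquad
\sum_{h\geq0}\bb_ht^{2h}=\frac{t/2}{\sin(t/2)}\ .$$
The multinomial coefficient is the integral of the same $\psi$ monomial over
$\M_{0,2h+s}$. By \eqref{faber}, we have
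$\int_{\M_{h,s}}\gamma\lambda_h=\bb_h\int_{\M_{0,2h+s}}\gamma$ for every
monomial $\gamma$ in the $\kappa$ classes and $\psi_1,\ldots,\psi_s$. Since
$\lambda_g$ pulls back to $\prod_v\lambda_{g(v)}$ on $\M_\Gamma$,
$$\phi(q^c[\Gamma,\gamma])=\prod_v\bb_{g(v)}\cdot\int_{\M_{\Gamma_f}}\gamma$$
for any placement $f$ of any partition.

A placement of $\mu$ divides $\mu$ into partitions $\mu^v\in P(g(v))$. Each
collection $(\mu^v)$ with union $\mu$ arises from
$|\Aut(\mu)|/\prod_v|\Aut(\mu^v)|$ placements. Hence
\begin{equation}\label{count}
\sum_{\mu\in P(g)}w_\mu\cdot\#\{\text{placements of $\mu$ on $\Gamma$}\}
=\prod_v\sum_{\mu^v\in P(g(v))}w_{\mu^v}=\prod_v\bb_{g(v)},
\end{equation}
which proves the formula.

For each $\mu$, choose a stable tree $\Gamma_\mu$ of type $\mu$ and decorate
each vertex by $\kappa_{2g(v)-3+|H(v)|}$, or by $1$ if the index is $0$. Call
the result $\alpha_\mu$. Then $\int\rho_{\mu'}(\alpha_\mu)$ is the number of
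placements of $\mu'$ on $\Gamma_\mu$. These numbers form a matrix which is
triangular for refinement and has nonzero diagonal. So, given $\mu$, some
linear combination $\alpha$ of these elements has $\int\rho_\mu(\alpha)=1$ and
$\rho_{\mu'}(\alpha)=0$ for $\mu'\neq\mu$. It satisfies
$\phi(q^c(\alpha))=w_\mu\neq0$. \qed

\subsection{Proof of Theorem \ref{nogo}}
Let $N=2g+n\geq15$ and $X=\M_{0,N}$. Suppose $\iota:Q^*\to R^*(M^c_{g,n})$ is a
surjection as in the statement. We will show that a lift of a suitable boundary
divisor must be a sum of distinct boundary divisors of $X$, and that the number
of summands is not an integer.

\subsubsection{Shapes}
The {\em shape} of a stratum $\M_T\subset X$ is the partition of $N-2$ with
parts $|H(v)|-2$. For example, $D_A$ has shape $(|A|-1,N-|A|-1)$. The integral
of a $\kappa$ polynomial over a stratum depends only on the shape. For
$H=\emptyset$ and $m=N$, the chains of Lemma \ref{pair} realize each shape
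once. So for each $\nu\in P(N-2)$ there is a homogeneous $\kappa$ polynomial
$F_\nu$ with integral $1$ on the strata of shape $\nu$ and $0$ on all other
strata. It has the following properties.
\begin{enumerate}
\item[(a)] If $\nu$ does not refine the shape of a stratum, then $F_\nu$ pairs
to zero with every class supported on that stratum.
\item[(b)] If $\nu$ has $j+1$ parts and refines the shape of $D_A$, then
$$(-1)^{j-1}\int_XD_A^j\,F_\nu>0\ .$$
\end{enumerate}
Property (a) holds because the Chow groups of a stratum are spanned by its
substrata. For (b), write $(-1)^{j-1}D_A^j$ as the push-forward of
$(\psi_\star+\psi_\bullet)^{j-1}$, with $\star$ and $\bullet$ the branches of
the node. In genus $0$, the class $\psi_\star$ is the sum of the divisors
separating $\star$ from two fixed markings. Averaging over the two markings
expresses $\psi_\star$ with a positive coefficient on every boundary divisor.
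By iteration, $\psi_\star^s$ is a non-negative combination of strata in which
every chain with $s$ edges and with $\star$ on an end vertex occurs. Thus
$(-1)^{j-1}D_A^j$ is a non-negative combination of strata in which the shape
$\nu$ occurs.

\subsubsection{A middle divisor}
Choose a stable tree $\Gamma$ with two vertices, one of genus $h$ with $s$
legs, such that $1\leq h\leq g-1$ and $k=2h+s$ equals
$$k=\lfloor N/2\rfloor\ \text{ if } n>0,\qquad
k=2\lfloor g/2\rfloor\ \text{ if } n=0\ .$$
Then $N-2k\in\{0,1,2\}$ and $k\geq7$. If $N-2k=2$, then $k\geq8$.

Let $\delta=[\Gamma,1]/|\Aut(\Gamma)|$. Each $\rho_\mu(\delta)$ is a sum of
distinct divisors $D_A$ with $|A|=k$. Let $n_\mu$ be their number. By
\eqref{count},
$$\tau=\sum_\mu\frac{w_\mu n_\mu}{\bb_g}
=\frac1{|\Aut(\Gamma)|}\cdot\frac{\bb_h\bb_{g-h}}{\bb_g}\ .$$

We claim that $\tau$ is not an integer. For $j\geq1$, the partial fraction
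expansion of $1/\sin$ gives $\bb_j=2\eta_j/(2\pi)^{2j}$ with
$\eta_j=\sum_{i\geq1}(-1)^{i-1}i^{-2j}$. The bounds
$1-4^{-j}<\eta_j<1-4^{-j}+9^{-j}$ show that $\frac34<\eta_1<\eta_2<\cdots<1$.
Hence
$$1<\frac{\bb_h\bb_{g-h}}{\bb_g}=\frac{2\eta_h\eta_{g-h}}{\eta_g}<2,$$
and the claim follows.

Choose $y\in Q^1$ with $\iota(y)=q^c(\delta)$. The class $\kappa_{N-3}$ spans
$A^{N-3}(X)$, so $\phi\circ\iota=\bb_g\int_X$ on $Q^{N-3}$. By Lemma \ref{mult}
and Theorem \ref{socle}, for every $\kappa$ polynomial $F$ and every $j\geq1$,
\begin{equation}\label{moments}
\int_Xy^jF=\sum_\mu\frac{w_\mu}{\bb_g}\int_X\rho_\mu(\delta)^jF\ .
\end{equation}

\subsubsection{Hodge index}
The larger factor of a divisor $D_A$ with $|A|=k$ has dimension $N-k-2$. So
\eqref{moments} vanishes whenever $F$ is divisible by some $\kappa_i$ with
$i\geq N-k-1$.

Let $\pi:\M_{0,N+1}\to X$ forget the last marking, let $\psi=\psi_{N+1}$, and
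let $E_I=D_{I\cup\{N+1\}}$. By Kapranov's description \cite{Kap}, the class
$\psi$ defines a birational morphism $\M_{0,N+1}\to\proj^{N-2}$. Its
exceptional divisors are the $E_I$ with $1\leq|I|\leq N-3$, and $E_I$ maps onto
a linear space of dimension $|I|-1$. These divisors and $\psi$ form a basis of
$A^1(\M_{0,N+1})$.

Let $W$ be the preimage of a general linear subspace $L$ of codimension $N-k$.
By Bertini's theorem, $W$ is nonsingular, irreducible of dimension $k-2$, and
transverse to the boundary strata. The class $\kappa_1=\pi^*\kappa_1+\psi$ is
ample on $\M_{0,N+1}$ by \cite{Cor}. For $j=1,2$,
$$\int_W(\pi^*y)^j\kappa_1^{k-2-j}
=\int_Xy^j\,\pi_*\big(\psi^{N-k}(\pi^*\kappa_1+\psi)^{k-2-j}\big)=0\ .$$
By the Hodge index theorem, $\pi^*y$ is numerically trivial on $W$.

An exceptional divisor $E_I$ meets $W$ exactly when $|I|>N-k$. These
intersections are exceptional for the birational morphism $W\to L$ and have no
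common components. Together with $\psi|_W$, they are therefore numerically
independent. We conclude
$$\pi^*y=\sum_{1\leq|I|\leq N-k}c_IE_I\ .$$

Write $c_i=c_{\{i\}}$ and $c(A)=\sum_{i\in A}c_i$. The class $\pi^*y$ has
degree $0$ on every component of every fiber of $\pi$. A general fiber gives
$\sum_ic_i=0$. For $2\leq|A|<k$, the component carrying $A$ over a general
point of $D_A$ gives $c_A=c(A)$, since $E_{A^c}$ does not appear in the sum.
Multiply by $\psi$ and push forward. As $\pi_*(\psi E_I)=(|I|-1)D_I$, read as
$0$ for $|I|=1$, we obtain
\begin{equation}\label{form}
y=z+\sum_{k\leq|A|\leq N/2}t_AD_A,\qquad
z=\sum_{2\leq|A|<k}\frac{|A|-1}{N-2}\,c(A)\,D_A\ .
\end{equation}
Here $t_A\in\Q$, and each boundary divisor is listed once.

\subsubsection{The support of $y$}
Since $N-2\leq2k\leq3(k-2)$, there is a partition $\nu$ of $N-2$ into three
parts, each at most $k-2$. It does not refine the shape of any $D_A$ with
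$k\leq|A|\leq N/2$. By (a) and \eqref{moments},
$$\int_Xz^2F_\nu=\int_Xy^2F_\nu=0\ .$$

Expand $z^2$ in the products $D_AD_{A'}$. The terms with $A=A'$ contribute
non-positively by (a) and (b). If $A\subsetneq A'$, the shape of the
intersection has the part $N-|A'|-1>k-2$, so the term contributes zero. The
only other nonempty intersections come from disjoint $A$ and $A'$. For these,
$\int_XD_AD_{A'}F_\nu$ is $0$ or $1$ and depends only on the sizes. It is $1$
for the sizes $\nu_1+1$ and $\nu_2+1$. Over disjoint pairs of fixed sizes, the
sum of $c(A)c(A')$ is a positive multiple of
$$\sum_{i\neq j}c_ic_j=-\sum_ic_i^2\ .$$
Thus $\int_Xz^2F_\nu<0$ unless all $c_i$ vanish, and we conclude $z=0$.

If $N=2k+2$, the sum in \eqref{form} may still involve divisors with $|A|=k+1$.
They are pairwise disjoint. The partition $\nu=(k,k-2,2)$ refines their shape
$(k,k)$ but does not refine $(k-1,k+1)$. Hence
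$$0=\int_Xy^2F_\nu=\sum_{|A|=k+1}t_A^2\int_XD_A^2F_\nu,$$
and these $t_A$ vanish by (b). In all cases,
$$y=\sum_{|A|=k}t_AD_A\ .$$

\subsubsection{Integrality}
Two distinct divisors with $|A|=k$ can meet only if $N>2k$, and the
intersection then has shape $(k-1,N-2k,k-1)$. For each $j=2,3,4$, choose a
refinement $\nu$ of $(k-1,N-k-1)$ with $j+1$ parts, all larger than $N-2k$. By
our bounds on $k$, this can be done by dividing $k-1$ into at most two parts
and $N-k-1$ into at most three.

By (a), $F_\nu$ kills all products of distinct divisors on both sides of
\eqref{moments}. By (b), the integral $\int_XD_A^jF_\nu$, which is the same for
all $A$ of size $k$, is nonzero. Dividing \eqref{moments} by it gives
$$\sum_At_A^2=\sum_At_A^3=\sum_At_A^4=\tau\ .$$
So $\sum_At_A^2(1-t_A)^2=0$, and every $t_A$ is $0$ or $1$. Then $\tau$ is an
integer, a contradiction. \qed

\subsection{Further directions}
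The converse of Theorem \ref{main} for $q^c$ fails when $g\geq2$. By the proof
of Theorem \ref{socle}, the space $U^{2g-3+n}_{g,n}$ has dimension $|P(g)|$,
while $R^{2g-3+n}(M^c_{g,n})$ has dimension $1$ by \cite{GV}. We do not
determine the kernel of \eqref{new} in lower degrees. By Theorem \ref{basis},
that problem is equivalent to finding all tautological relations in compact
type.

We have also not tried to optimize the bound in Theorem \ref{nogo}. Some bound
is needed, since $R^*(M_2^c)$ is generated by $\kappa_1$.

\begin{Question}
For which $g\geq2$ and $n$ with $2g+n\leq14$ does \eqref{old} extend to a
surjection from a graded subalgebra of $A^*(\M_{0,2g+n})$ onto
$R^*(M^c_{g,n})$?
\end{Question}

\end{document}
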